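\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\ii{\int_0^\infty}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of stability of the boundary spike-layer]
{Boundary spike-layer solutions of the singular Keller-Segel system: a short proof of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carrillo, Li and Wang that the boundary spike-layer steady state of the Keller-Segel system with logarithmic sensitivity on the half-line is nonlinearly stable. The unknowns are the relative error in the mass lying to the right of a point and the logarithmic error in the chemical concentration. With the logarithm of the steady concentration as coordinate, the linearized operator has constant coefficients up to a scalar factor, and its dissipativity reduces to the positivity of a quadratic form in two real variables. One argument then covers all consumption rates $m\geq0$. It needs smallness of one derivative fewer than before, and it replaces the hypothesis $\chi\gg1$ for $m<1$ by $\chi\geq12(1-m)$.
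\end{abstract}
\maketitle

\section{Introduction}
The bands of bacteria observed by Adler \cite{Adler} were modeled by Keller and Segel \cite{KS} with the system
\begin{equation}\label{KS}
\begin{cases}
u_t=u_{xx}-\chi[u(\ln w)_x]_x,\\
w_t=\e w_{xx}-uw^m.
\end{cases}
\end{equation}
Here cells of density $u$ climb the gradient of a nutrient of concentration $w$ while consuming it, and $\chi>0$, $\e>0$, $m\geq0$ are constants. We study \eqref{KS} on $\R_+=[0,\infty)$, with an impermeable wall at which the nutrient is held at a level $b>0$:
\begin{equation}\label{BC}
\begin{cases}
(u,w)(x,0)=(u_0,w_0)(x),\\
(u_x-\chi u(\ln w)_x)(0,t)=0,\quad w(0,t)=b,\quad (u,w)(+\infty,t)=(0,0).
\end{cases}
\end{equation}

For $\chi>|1-m|$, Carrillo, Li and Wang \cite{CLW} found the steady state $(U,W)$ of this problem explicitly. Their main theorem states that it is asymptotically stable if $m\geq1$, or if $0\leq m<1$ and $\chi$ is large. The proof combines a Cole-Hopf transformation (cf.\ \cite{LS}) with antiderivatives and weighted energy estimates, a method used earlier for traveling waves (cf.\ \cite{LLW}). It runs through $L^2$, $H^1$ and $H^2$ estimates once for $m\geq1$ and again, with Hardy's inequality, for $m<1$. Further estimates then give the convergence and the bounds on $w$. Weighted energy methods have since yielded convergence rates \cite{SL}, radial stability in a ball \cite{CLWY}, and stability for a related model in a half-cylinder \cite{CXX}. For related models on an interval see \cite{HW,CLS}; the latter paper works, as we do, with smallness at the $H^1$ level of the antiderivative. We know of no shorter proof of the theorem of \cite{CLW} than the original one.

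Our proof rests on one normalization: we divide the antiderivative of $u-U$ by the steady tail mass $\int_x^\infty U$. This has two effects.
\begin{enumerate}
\item[(i)] In the coordinate $s=\ln(b/W)$ the linearized operator is a scalar function times an operator with constant coefficients. Its dissipativity is read off from a $2\times2$ matrix (Lemma \ref{coercive}).
\item[(ii)] Both unknowns carry the same weight, and the whole nonlinearity is bounded \emph{pointwise} by the dissipation density. No term needs an estimate of its own, and global existence follows for all $m$ at once from (i) and the basic estimate for the heat equation (Proposition \ref{global}).
\end{enumerate}
The uniform $H^2$ bound is no longer part of the continuation argument. It is obtained afterwards, without further smallness, and the convergence statements follow from it by embedding. Local existence and uniqueness are proved here as well.

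Several ingredients are taken from \cite{CLW}: the explicit profile, the antiderivatives, the weights (so that our multiplier is theirs, written in new unknowns), differentiation in time for the highest derivatives, and the Cauchy-Schwarz bound for the $L^1$ norm. The substitution in Lemma \ref{coercive} is the classical Emden-Fowler substitution, which also underlies a standard proof of Hardy's inequality. No estimate of \cite{CLW} is used.

Section \ref{sec2} recalls the steady state and states the theorems, and Section \ref{sec3} proves them.

\section{Boundary spike/layer steady states}\label{sec2}
Fix the mass $\lambda>0$, let $\chi>|1-m|$, and put
\[
n=1-m,\qquad r=\frac{\chi-n}{2}>0,\qquad \mu=\frac{\chi+n}{2}>0,\qquad k=\frac{\lambda r\mu}{\e(1+r)b^{n}}.
\]
Thus $\chi=\mu+r$ and $n=\mu-r$. The steady state of \cite{CLW}, together with $V=-W_x/W$, is
\[
U=\frac{\lambda\mu k}{r}(1+kx)^{-\chi/r},\qquad W=b(1+kx)^{-1/r},\qquad V=\frac kr(1+kx)^{-1}.
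\]
These formulas give $\ii U=\lambda$ and
\begin{equation}\label{id}
W_x=-VW,\qquad U_x=-\chi VU,\qquad V_x=-rV^2,\qquad UW^{-n}=\e(1+r)V^2,
\end{equation}
which confirms that $(U,W)$ is stationary. In terms of $v=-w_x/w$, problem \eqref{KS}-\eqref{BC} reads
\begin{equation}\label{uv}
\begin{cases}
u_t=(u_x+\chi uv)_x,\qquad v_t=(\e v_x-\e v^2+uw^{m-1})_x,\qquad w=be^{-\int_0^xv},\\
u_x+\chi uv=\e v_x-\e v^2+uw^{m-1}=0\quad\text{at }x=0,\\
(u,v)(+\infty,t)=(0,0),\qquad (u,v)(x,0)=(u_0,v_0)(x).
\end{cases}
\end{equation}

We write $\|\cdot\|$, $\|\cdot\|_j$ and $\|\cdot\|_\infty$ for the norms of $L^2$, $H^j$ and $L^\infty$ on $\R_+$. The spaces $L^2_\omega$ and $H^j_\omega$, with norms $\|\cdot\|_\omega$ and $\|\cdot\|_{j,\omega}$, are formed with the measure $\omega\,dx$. Positive constants $c,C$ never depend on time, and $A\simeq B$ means $cB\leq A\leq CB$. The weights are
\[
(\omega_1,\omega_2)=\Big(\frac1U,\,W^{1-m}\Big)\ \text{ if } m\geq1,\qquad
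(\omega_1,\omega_2)=\Big(\frac{W^{m-1}}U,\,1\Big)\ \text{ if } 0\leq m<1.
\]

\begin{theorem}\label{thm1}
Let $m\geq0$, $\chi>|1-m|$ and $\chi\geq12(1-m)$. There is $\delta>0$ with the following property. Suppose that $(\phi_0,\psi_0)(x)=\int_0^x(u_0-U,v_0-V)$ satisfies
\begin{equation}\label{data}
\|\phi_0\|_{1,\omega_1}+\|\psi_0\|_{1,\omega_2}\leq\delta,\qquad \phi_{0xx},\psi_{0xx}\in L^2.
\end{equation}
\begin{enumerate}
\item Problem \eqref{uv} has exactly one global solution with
\begin{equation}\label{reg}
\begin{cases}
u-U\in C([0,\infty);H^1\cap L^2_{\omega_1})\cap L^2((0,\infty);H^2\cap H^1_{\omega_1}),\\
v-V\in C([0,\infty);H^1\cap L^2_{\omega_2})\cap L^2((0,\infty);H^2\cap H^1_{\omega_2}).
\end{cases}
\end{equation}
\item As $t\to\infty$, we have $\|(u-U,v-V)(t)\|_\infty\to0$ and $\|u(t)-U\|_{L^1}\to0$.
\end{enumerate}
\end{theorem}

This contains the main theorem \cite[Theorem 2.2]{CLW}, where $\|\phi_{0xx}\|$ and $\|\psi_{0xx}\|$ must also be small. The condition $\chi\geq12(1-m)$ is vacuous for $m\geq1$, and $\phi_0(\infty)=\psi_0(\infty)=0$ follows from \eqref{data}. For the original unknowns we obtain the following.

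\begin{theorem}\label{thm2}
Let $m,\chi,\delta$ be as above, let $w_0>0$ with $w_0(0)=b$, and suppose that $\phi_0=\int_0^x(u_0-U)$ and $\psi_0=\ln(W/w_0)$ satisfy \eqref{data}. Then \eqref{KS}-\eqref{BC} has exactly one global solution such that $w>0$ and $(u,v)=(u,-w_x/w)$ satisfies \eqref{reg}. It has the limits in Theorem \ref{thm1}(2), and $\|w(t)/W-1\|_\infty\to0$. Moreover
\begin{gather*}
w-W\in C([0,\infty);H^2)\cap L^\infty((0,\infty);H^2),\\
V(w-W),\ (w-W)_x,\ (w-W)_{xx}\in L^2((0,\infty);L^2).
\end{gather*}
\end{theorem}

This is \cite[Theorem 2.3]{CLW}, with the uniqueness class made explicit and with one correction. That statement lists $w-W\in L^2((0,\infty);H^2)$, while its proof controls the time integrals of the derivatives of $w-W$ only. For $w-W$ itself the assertion must be read on bounded time intervals, since it can fail on $(0,\infty)$; see Remark \ref{counter}.

\section{Stability of the spike/layer steady state (Proof of Theorem \ref{thm1})}\label{sec3}
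Besides $\|f\|_\infty^2\leq2\|f\|\|f_x\|\leq\|f\|_1^2$, we use two textbook facts. The first is the trace theorem \cite[Chapter 1, Theorem 3.1]{LM}: a function $f\in L^2((0,\infty);H^2)\cap H^1((0,\infty);L^2)$ is continuous in $t$ with values in $H^1$, and
\begin{equation}\label{trace}
\|f(t)\|_1^2\leq C\int_t^\infty(\|f\|_2^2+\|f_t\|^2).
\end{equation}
For the second, let $D=\operatorname{diag}(1,\e)$ and
\[
X_T=C([0,T];H_0^1)\cap L^2((0,T);H^2)\cap H^1((0,T);L^2).
\]
Given $z_0\in H_0^1$ and $Q\in L^2((0,T);L^2)$, the heat equations $z_t=Dz_{xx}+Q$, $z(0)=z_0$, have a unique solution in $X_T$, and
\begin{equation}\label{heat}
\sup_{[0,T]}\|z_x\|^2+\int_0^T(\|z_t\|^2+\|z_{xx}\|^2)\leq C\Big(\|z_{0x}\|^2+\int_0^T\|Q\|^2\Big)
\end{equation}
with $C$ independent of $T$. This follows by odd reflection and the Fourier transform.

\subsection{Reformulation of the problem}
Let $y=(\phi,\psi)=\int_0^x(u-U,v-V)$, so that $w=We^{-\psi}$. Integration of \eqref{uv} over $(0,x)$ gives
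\begin{equation}\label{y}
\begin{cases}
\phi_t=\phi_{xx}+\chi V\phi_x+\chi(U+\phi_x)\psi_x,\\
\psi_t=\e(\psi_{xx}-2V\psi_x-\psi_x^2)+W^{-n}\big[(U+\phi_x)e^{n\psi}-U\big],
\end{cases}
\end{equation}
with $y=0$ at $x=0$ and $y=y_0:=(\phi_0,\psi_0)$ at $t=0$. The right-hand sides are the two fluxes in \eqref{uv}. Our unknown is
\[
Z=(\Phi,\psi),\qquad \Phi=\frac VU\,\phi .
\]
By \eqref{id} we have $(U/V)_x=-\mu U$, so $\mu\Phi=\phi/\int_x^\infty U$ is the relative deficit of the tail mass. With $P=\Phi_x-\mu V\Phi$ we find
\[
\phi_x=\frac UVP,\qquad \phi_{xx}+\chi V\phi_x=\frac UV(P_x+rVP)=\frac UV(\Phi_{xx}-nV\Phi_x).
\]
Hence \eqref{y} is equivalent to $Z_t=LZ+N$, where
\begin{align*}
LZ&=\begin{pmatrix}\Phi_{xx}-nV\Phi_x+\chi V\psi_x\\
\e\big[\psi_{xx}-2V\psi_x+(1+r)V(P+nV\psi)\big]\end{pmatrix},\\
N&=\begin{pmatrix}\chi P\psi_x\\
\e(1+r)\big[VP(e^{n\psi}-1)+V^2(e^{n\psi}-1-n\psi)\big]-\e\psi_x^2\end{pmatrix}.
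\end{align*}
The only variable coefficient left is $V$, and $|N|\leq C(|Z_x|+V|Z|)^2$ for bounded $\psi$.

To absorb the weight, put $\sigma=\frac12\max\{m-1,0\}$ and
\[
\rho=\sqrt{\omega_2}=W^{-\sigma}\geq b^{-\sigma},\qquad z=\rho Z,\qquad \Gamma=|z_x|+V|z|.
\]
Then $\rho Z_x=z_x-\sigma Vz$ and $\rho Z_{xx}=z_{xx}-2\sigma Vz_x+\sigma(\sigma+r)V^2z$. The system therefore takes the form
\begin{equation}\label{z}
z_t=\rho LZ+\rho N=:Dz_{xx}+F(x,z,z_x),\qquad z(0,t)=0,\qquad z(x,0)=z_0(x).
\end{equation}
Since $V$ and $1/\rho$ are bounded, the formulas for $L$ and $N$ show that, for $|z|,|\tilde z|\leq M$,
\begin{gather}
|\rho N|\leq C_M\Gamma^2,\qquad |F(x,z,z_x)|\leq C_M(\Gamma+\Gamma^2),\label{point}\\
|F(x,z,p)-F(x,\tilde z,\tilde p)|\leq C_M(1+|p|+|\tilde p|)(|z-\tilde z|+|p-\tilde p|).\label{lip}
\end{gather}

Finally we record how to return to $y$. For every $m$ we have $\omega_1=\omega_2W^{-n}/U$, so \eqref{id} gives, with $a=\sqrt{\e(1+r)}$,
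\begin{equation}\label{weights}
\sqrt{\omega_1}=\frac{a\rho V}{U}=\frac{\rho W^{-n}}{aV},\qquad z=\big(a^{-1}\sqrt{\omega_1}\,\phi,\ \sqrt{\omega_2}\,\psi\big).
\end{equation}
In particular $W^{-n}\leq C\sqrt{\omega_1}$. Each $\omega_i$ is a constant multiple of a nonnegative power of $1+kx$. Writing $|(p_1,p_2)|_\omega^2=\omega_1p_1^2+\omega_2p_2^2$, we thus have $|p|\leq C|p|_\omega$ and
\begin{equation}\label{dict}
|y|_\omega\simeq|z|,\qquad |y_x|_\omega+V|y|_\omega\simeq\Gamma,\qquad |y_{xx}|_\omega+\Gamma\simeq|z_{xx}|+\Gamma.
\end{equation}

\subsection{Global existence}
From now on $m$ and $\chi$ are as in Theorem \ref{thm1}.

\begin{proposition}\label{global}
If $z_0\in H_0^1$ and $\|z_0\|_1$ is small enough, then \eqref{z} has a global solution, which lies in $X_T$ and is unique there for every $T$. It satisfies
\begin{equation}\label{est}
\sup_{t\geq0}\|z\|_1^2+\ii\big(\|\Gamma\|^2+\|\Gamma\|_\infty^2+\|z_{xx}\|^2+\|z_t\|^2\big)\,dt\leq C\|z_0\|_1^2.
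\end{equation}
\end{proposition}

The signs and sizes of the coefficients of $L$ matter only in the next lemma.

\begin{lemma}\label{coercive}
Let $\kappa=\chi/(1+r)$ and $S=\operatorname{diag}(1,\kappa/\e)$. For all $z=\rho Z\in H^2\cap H_0^1$,
\begin{equation}\label{co}
-\ii\rho^2\,SZ\cdot LZ\,dx\geq c\|\Gamma\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $z\in H^2$, so we may assume that $z$ has bounded support. Let $s=\ln(b/W)\in[0,\infty)$ and denote $d/ds$ by a prime. Then $ds=V\,dx$, $V=V(0)e^{-rs}$ and $\partial_x^2=V^2(\partial_s^2-r\partial_s)$, so that
\[
LZ=V^2\begin{pmatrix}\Phi''-\mu\Phi'+\chi\psi'\\
\e\big[\psi''-(r+2)\psi'+(1+r)(\Phi'-\mu\Phi+n\psi)\big]\end{pmatrix}.
\]
The measure $\rho^2V^2dx$ is a constant multiple of $e^{-2\gamma s}ds$, where $\gamma=\frac r2-\sigma=\frac12\min\{r,\mu\}>0$. Substitute $Z=e^{\gamma s}(f,g)$. This removes the exponential and replaces $\partial_s$ by $\partial_s+\gamma$. The terms in $ff'$ and $gg'$ integrate to zero, and so does $\chi(fg'+gf')$. Up to a positive constant factor, the left side of \eqref{co} is therefore
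\[
\ii\big(f'^2+\kappa g'^2+q(f,g)\big)\,ds,
\]
where
\[
q(f,g)=\gamma(\mu-\gamma)f^2+\chi(\mu-2\gamma)fg+\big[\kappa\gamma(r+2-\gamma)-\chi n\big]g^2.
\]
The same substitution gives $\|\Gamma\|^2\simeq\ii(f'^2+g'^2+f^2+g^2)\,ds$. So it suffices to check that $q$ is positive definite.

The coefficient of $f^2$ is positive. That of $g^2$ is at least $\chi(\gamma/2-n)$, because $r+2-\gamma\geq(1+r)/2$. If $n\leq0$, then $\mu=2\gamma$ and we are done. If $n>0$, then $\gamma=r/2=(\chi-n)/4\geq11n/4$, $\mu-2\gamma=n$ and $\mu-\gamma\geq\chi/4$. Hence
\[
4\gamma(\mu-\gamma)\cdot\chi\Big(\frac\gamma2-n\Big)\geq\chi^2\cdot\frac{11n}4\cdot\frac{3n}8>(\chi n)^2.\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis $\chi\geq12(1-m)$ is used nowhere else. For $m<1$ it may be replaced by the exact condition for $q$ to be positive definite, namely $r(r+2n)\big(\frac{r(r+4)}{4(r+1)}-n\big)>\chi n^2$. We make no claim when this fails.
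\end{remark}

\begin{proof}[Proof of Proposition \ref{global}]
Let $T\leq1$. On the ball of radius $M$ in $X_T$ we have $\int_0^T\|z_x\|_\infty^2\leq2\int_0^T\|z_x\|\|z_{xx}\|\leq2M^2T^{1/2}$. By \eqref{lip}, the map $z\mapsto F(x,z,z_x)$ from this ball to $L^2((0,T);L^2)$ has Lipschitz constant at most $C_MT^{1/4}$, and it vanishes at $z=0$. By \eqref{heat} and the contraction principle, \eqref{z} has a solution on a time interval whose length depends only on an upper bound for $\|z_0\|_1$. The same Lipschitz bound, applied on successive short intervals, gives uniqueness in every $X_T$.

Now suppose that $\|z\|_1\leq\nu\leq1$ on an interval $[0,T]$ of any length, so that $|z|\leq\nu$. Multiply \eqref{z} by $Sz$. Lemma \ref{coercive} and \eqref{point} give
\[
\frac12\frac d{dt}\ii Sz\cdot z\,dx\leq-(c-C\nu)\|\Gamma\|^2.
\]
For small $\nu$ it follows that $\sup_{[0,T]}\|z\|^2+\int_0^T\|\Gamma\|^2\leq C\|z_0\|^2$. Next, Sobolev's inequality for $z_x$ and $Vz$ gives $\|\Gamma\|_\infty\leq C(\|\Gamma\|+\|z_{xx}\|)$. As $\|\Gamma\|\leq C\nu$, we get from \eqref{point} that
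\[
\|F\|\leq C\|\Gamma\|(1+\|\Gamma\|_\infty)\leq C\|\Gamma\|+C\nu\|z_{xx}\|.
\]
Insert this in \eqref{heat}, and fix $\nu$ so small that the last term is absorbed. This proves \eqref{est} on $[0,T]$, with a constant $C\geq1$ independent of $T$. If $C\|z_0\|_1^2<\nu^2$, the continuous function $\|z(t)\|_1$ can never reach $\nu$. The solution is then global and satisfies \eqref{est}.
\end{proof}

\subsection{Regularity}
The second derivatives in \eqref{data} carry no weight, so we state their propagation in terms of $y$. Constants may now depend on the data.

\begin{proposition}\label{smooth}
If in addition $y_0\in H^2$, then $y_t\in L^2((0,\infty);H_0^1)$ and $y_x\in L^2((0,\infty);H^2)$.
\end{proposition}

\begin{proof}
Write \eqref{y} as $y_t=Dy_{xx}+G$. The only term of $G$ whose coefficient may be unbounded is $W^{-n}e^{n\psi}\phi_x=w^{-n}\phi_x$. Since $\psi$ is bounded, $w^{-n}\leq C\sqrt{\omega_1}$, and \eqref{dict} gives
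\begin{equation}\label{G}
|G|\leq C(1+|y_x|)\Gamma,\qquad |G_x|\leq C(1+|y_x|)(\Gamma+|z_{xx}|).
\end{equation}
In particular $y_1:=Dy_{0xx}+G|_{t=0}\in L^2$. Set $y(t)=y_0$ for $t<0$, and write $\dot f(t)=(f(t)-f(t-h))/h$ for $0<h\leq1$. With $\beta=h^{-1}\mathbf 1_{(0,h)}(t)$, we have for $t>0$
\begin{equation}\label{dq}
\dot y_t=D\dot y_{xx}+\dot G+\beta y_1,\qquad \dot y|_{x=0}=0,\qquad \dot y|_{t=0}=0.
\end{equation}
Let $\ell(t)=\|\Gamma(t)\|_\infty+\|y_x(t-h)\|_\infty$. With $w$ and $v=V+\psi_x$ evaluated at time $t-h$, the product rule for differences and an integration by parts give
\begin{gather*}
|\dot G-(0,w^{-n}\dot\phi_x)|\leq C(1+\ell)(|\dot y|+|\dot y_x|),\\
\ii w^{-n}\dot\phi_x\dot\psi\,dx=-\ii w^{-n}\dot\phi\,(\dot\psi_x+nv\dot\psi)\,dx.
\end{gather*}
As $|\dot y|+|w^{-n}\dot\phi|\leq C|\dot z|$, we conclude that $\ii\dot G\cdot\dot y\,dx\leq C(\|\dot z\|+\ell\|\dot y\|)(\|\dot z\|+\|\dot y_x\|)$. Multiplying \eqref{dq} by $\dot y$, we obtain
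\[
\frac d{dt}\|\dot y\|^2+c\|\dot y_x\|^2\leq(C\ell^2+\beta)\|\dot y\|^2+C\|\dot z\|^2+\beta\|y_1\|^2.
\]
By \eqref{est}, the integrals of $\ell^2$, $\beta$ and $\|\dot z\|^2$ over $t>0$ are bounded independently of $h$. Gronwall's inequality and the limit $h\to0$ give $y_t\in L^\infty((0,\infty);L^2)\cap L^2((0,\infty);H_0^1)$.

Now the equation and \eqref{G} yield $\|y_{xx}\|\leq C(1+\|y_x\|_\infty)\leq C(1+\|y_{xx}\|^{1/2})$ for almost every $t$. So $y_x$ is bounded, and $Dy_{xxx}=y_{xt}-G_x\in L^2((0,\infty);L^2)$ by \eqref{G} and \eqref{est}. The lower derivatives are covered by \eqref{dict} and \eqref{est}.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Existence.} By \eqref{data} and \eqref{dict}, $z_0\in H_0^1$, $\|z_0\|_1\leq C\delta$ and $y_0\in H^2$. So both propositions apply for small $\delta$. Put $(u,v)=(U,V)+y_x$. Differentiating \eqref{y} gives the equations in \eqref{uv}, and the fluxes vanish at $x=0$ because $y_t\in H_0^1$ for almost every $t$. The weighted part of \eqref{reg} follows from Proposition \ref{global} and \eqref{dict}. The unweighted part follows from Proposition \ref{smooth} and the trace theorem.

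\emph{Convergence.} Inequality \eqref{trace} with $f=y_x$ shows that $\|y_x(t)\|_\infty\leq\|y_x(t)\|_1\to0$. Since $1/\omega_1\leq CU$, for every $R>0$ we have
\[
\|u-U\|_{L^1}\leq R\|\phi_x\|_\infty+C\|\phi_x\|_{\omega_1}\Big(\int_R^\infty U\Big)^{1/2}.
\]
Here $\|\phi_x\|_{\omega_1}$ is bounded by \eqref{est}. Let $t\to\infty$ and then $R\to\infty$.

\emph{Uniqueness.} We show that any solution satisfying \eqref{reg} has $z\in X_T$. By \eqref{dict} it is enough to check that $y\in H^1((0,T);L^2_{\omega_1}\times L^2_{\omega_2})$. For $\phi$ this is immediate from \eqref{y}, as $U\sqrt{\omega_1}\leq C\sqrt{\omega_2}$. The equation for $\psi$ has the form
\[
\psi_t=A+uW^{-n}(e^{n\psi}-1),
\]
where \eqref{reg} and \eqref{weights} give $A\in L^2((0,T);L^2_{\omega_2}\cap L^\infty)$ and $|uW^{-n}|\leq V(x)\alpha(t)$ with $\alpha\in L^2(0,T)$. Regard it as an ordinary differential equation for each fixed $x$, and let $K=1+\|\psi_0\|_\infty+\int_0^T\|A\|_\infty$. If $x$ is so large that $V(x)e^{|n|K}\int_0^T\alpha<1$, then $|\psi(x,t)|$ cannot reach $K$. So the continuous function $\psi$ is bounded on $\R_+\times[0,T]$. Then $|\psi_t|\leq|A|+C\alpha|\psi|$, and Gronwall's inequality gives the claim.
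\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $w=We^{-\psi}$, the second equation of \eqref{y} with $\psi(0,t)=0$ is equivalent to the second equation of \eqref{KS} with $w(0,t)=b$. So existence, uniqueness and the limits for $(u,v)$ come from Theorem \ref{thm1}. By \eqref{est} and \eqref{trace}, $\psi$ is bounded and continuous in $t$ with values in $H^2$. The same then holds for $w-W=W(e^{-\psi}-1)$, and
\[
V|w-W|+|(w-W)_x|+|(w-W)_{xx}|\leq C(\Gamma+|z_{xx}|)\in L^2((0,\infty);L^2).
\]
Finally $\|\psi\|_\infty^2\leq2\|\psi\|\|\psi_x\|\to0$, so $w/W\to1$ uniformly.
\end{proof}

\begin{remark}\label{counter}
We justify the correction mentioned after Theorem \ref{thm2}; the proofs above do not depend on it. Take $m=1$ and $\chi=4$, so that $W\simeq(1+x)^{-1/2}$, and put $\eta=w/W-1$. Let $u_0=U$, and let $\eta(x,0)$ be a small positive multiple of $x(1+x)^{-5/3}$. These data are admissible both here and in \cite{CLW}. We have
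\[
\eta_t=\e\eta_{xx}-2\e V\eta_x-(1+\eta)\phi_x,\qquad |\eta_x|+|\phi_x|/V\leq C\Gamma.
\]
Fix a nonzero $\theta\in C_0^\infty(1,2)$ with $\theta\geq0$, and set $I(t)=\ii\eta(x,t)\theta(x/R)\,dx$ for $R\geq1$. Then $I(0)\geq cR^{1/3}$ and $|I'|\leq CR^{-1/2}\|\Gamma\|$, so $|I(t)-I(0)|\leq C(t/R)^{1/2}$ by \eqref{est}. Thus $I(t)\geq I(0)/2$ for $t\leq cR^{5/3}$. Since $I\leq CR\|w-W\|$, we get $\ii\|w-W\|^2dt\geq cR^{5/3}R^{-4/3}$ for all $R\geq1$. Hence $w-W\notin L^2((0,\infty);L^2)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Adler} J. Adler, Chemotaxis in bacteria, \emph{Science} 153 (1966), 708--716.

\bibitem{CLW} J. A. Carrillo, J. Li and Z.-A. Wang, Boundary spike-layer solutions of the singular Keller-Segel system: existence and stability, \emph{Proc. London Math. Soc.} (3) 122 (2021), 42--68. Statements and numbering are quoted from the preprint arXiv:1908.07485.

\bibitem{CLWY} J. A. Carrillo, J. Li, Z.-A. Wang and W. Yang, Boundary spike-layer solutions of the multi-dimensional singular Keller-Segel system: existence, profiles and stability, \emph{Proc. London Math. Soc.} (2026), doi:10.1112/plms.70122; arXiv:2410.09572.

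\bibitem{CXX} L. Chang, S. Xu and Y. Xu, Nonlinear stability of spiky patterns for a three-dimensional chemotaxis-consumption model with signal-dependent motilities, arXiv:2611.22803.

\bibitem{CLS} X. Cheng, X. Lai and X. Song, Nonlinear stability of nonconstant steady states in chemotaxis-consumption systems with general motility, arXiv:2609.34202.

\bibitem{HW} G. Hong and Z.-A. Wang, Asymptotic stability of exogenous chemotaxis systems with physical boundary conditions, \emph{Quart. Appl. Math.} 79 (2021), 717--743.

\bibitem{KS} E. F. Keller and L. A. Segel, Traveling bands of chemotactic bacteria: a theoretical analysis, \emph{J. Theor. Biol.} 30 (1971), 235--248.

\bibitem{LS} H. A. Levine and B. D. Sleeman, A system of reaction diffusion equations arising in the theory of reinforced random walks, \emph{SIAM J. Appl. Math.} 57 (1997), 683--730.

\bibitem{LLW} J. Li, T. Li and Z.-A. Wang, Stability of traveling waves of the Keller-Segel system with logarithmic sensitivity, \emph{Math. Models Methods Appl. Sci.} 24 (2014), 2819--2849.

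\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{SL} X. Song and J. Li, Convergence rate of solutions towards spiky steady state for the Keller-Segel system with logarithmic sensitivity, \emph{Nonlinear Anal.} 232 (2023).
\end{thebibliography}
\end{document}
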